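\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmJ}{Janiszewski's Theorem}
\newtheorem*{lemW}{Wolff's Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\uc}{\mathbb{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\iD}{\mathbb{D}^\infty}
\newcommand{\imp}{\mathrm{Imp}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ta}{\theta}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}

\begin{document}

\title[Extending locally connected models]{Extending locally connected
models of plane continua and Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

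\begin{abstract}
Let $Y$ be a subcontinuum of an \emph{unshielded} plane continuum $X$.
Blokh, Oversteegen and Timorin proved that if $Y$ is \emph{strategically
placed} in $X$ and the finest locally connected model of $Y$ is not a
point, then neither is that of $X$. We give a short proof. A monotone map
of $Y$ is extended to $X$ by prescribing its value on each impression of
$X$, and one application of Janiszewski's theorem shows that these values
agree. The argument needs weaker assumptions than the original one, and
this also shortens the proof of the corresponding theorem on polynomial
Julia sets.
\end{abstract}

\maketitle

\section{Introduction}

A complicated continuum can often be understood by shrinking some of its
subcontinua to points until it becomes locally connected. For this to be
useful, something must survive the shrinking. This paper concerns a
condition which guarantees that something does.

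\begin{defn}[Monotone maps]
A continuous surjection $m:X\to L$ of continua is \emph{monotone} if its
\emph{fibers} $m^{-1}(t)$ are connected. The preimage of every subcontinuum
of $L$ is then a continuum. (Points count as continua and are called
\emph{degenerate}.)
\end{defn}

Kiwi \cite{kiw04} constructed monotone maps onto locally connected continua
for connected Julia sets of polynomials without irrationally neutral
cycles. Blokh, Curry and Oversteegen \cite{bco11} then found a purely
topological construction, for which we need two more notions.

\begin{defn}[Finest models]
A monotone map $m:X\to L$ onto a locally connected continuum is
\emph{finest} if each monotone map of $X$ onto a locally connected
continuum is the composition of $m$ with a monotone map. In that case $L$
is the \emph{finest locally connected model} of $X$.
\end{defn}

\begin{defn}[Unshielded continua]
For a continuum $X\subset\C$, write $U_X$ for the component of $\hC\sm X$
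containing $\infty$. We call $X$ \emph{unshielded} if $X=\partial U_X$.
If $Y$ is a subcontinuum of such an $X$, then $U_X\subset U_Y$, and so $Y$
is unshielded too.
\end{defn}

\begin{thm}[\cite{bco11}]\label{t:models}
The finest locally connected model of an unshielded continuum exists and is
unique up to a homeomorphism.
\end{thm}

See \cite{bco13,lly17} for generalizations. We use Theorem~\ref{t:models}
only as a translation: the finest model of an unshielded continuum is
non-degenerate exactly when that continuum has \emph{some} monotone map
onto a non-degenerate locally connected continuum. Such a map need not
exist. For instance, there is none for the Julia set of a quadratic
polynomial with a Cremer fixed point \cite{bo10}. Blokh, Oversteegen and
Timorin \cite{bot16} showed that it does exist if it exists for a suitably
placed subcontinuum. Our purpose is to give a simpler proof of their
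result.

\section{Statement of main results and applications}

Put $\iD=\{z\in\hC: |z|>1\}$. We identify its boundary $\uc$ with
$\mathbb R/\mathbb Z$, and $[\al,\al']$ is the positively oriented arc from
$\al$ to $\al'$. For a non-degenerate unshielded continuum $X$, let
$\psi_X:\iD\to U_X$ be the conformal isomorphism with $\psi_X(z)/z$ tending
to a positive limit at $\infty$.

\begin{defn}[Rays, principal sets and impressions]
The \emph{external ray} of $X$ with argument $\al$ is
$R_X(\al)=\{\psi_X(re^{2\pi i\al}):1<r<\infty\}$. Its \emph{principal set}
is $\pr_X(\al)=\ol{R_X(\al)}\cap X$, and the ray \emph{lands} if this set
is a point. The \emph{impression} $\imp_X(\al)\supset\pr_X(\al)$ is the set
of all limits of sequences $\psi_X(z_n)$ with $z_n\to e^{2\pi i\al}$.
\end{defn}

\begin{defn}[Strategic placement \cite{bot16}]\label{d:strat}
A subcontinuum $Y$ of an unshielded continuum $X$ is \emph{strategically
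placed} in $X$ if one can find a dense set $\Ac\subset\uc$ and an injection
$p:\Ac\to\uc$ preserving circular order such that
\begin{enumerate}
\item for every $\al\in\Ac$ the rays $R_Y(\al)$ and $R_X(p(\al))$ land on a
common point $y_\al$, and
\item the points $y_\al$ are dense in $Y$.
\end{enumerate}
\end{defn}

The two main results of \cite{bot16} are as follows.

\begin{thma}
Let $Y$ be a strategically placed subcontinuum of an unshielded continuum
$X$. If the finest locally connected model of $Y$ is non-degenerate, then
the same holds for $X$.
\end{thma}

\begin{thmb}
Let $P$ be a polynomial with connected Julia set $J(P)$, and let a
continuum $J^*\subset J(P)$ be the Julia set of a polynomial-like
restriction of an iterate $P^n$. If the finest locally connected model of
$J^*$ is non-degenerate, then the same holds for $J(P)$.
\end{thmb}

Connectedness of $J(P)$ is implicit in the statement given in \cite{bot16},
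since the conclusion refers to a continuum. We derive both theorems from
one extension theorem. In it no ray has to land, and condition (2) of
Definition~\ref{d:strat} is absent.

\begin{thmc}
Let $Y\subset X$ be non-degenerate unshielded continua. Assume that there
are a dense set $\Ac\subset\uc$ and an injection $p:\Ac\to\uc$ preserving
circular order such that
\begin{equation}\tag{$*$}\label{e:star}
\pr_X(p(\al))\subset\imp_Y(\al)\quad\text{for all }\al\in\Ac.
\end{equation}
Then every monotone map $m:Y\to L$ onto a locally connected continuum
extends to a monotone map $M:X\to L$.
\end{thmc}

The plan of extending $m$ comes from \cite{bot16}, which contains the only
earlier proof of Theorem~A known to us. That proof first shows that
$R_Y(\al)$ and $R_X(p(\al))$ are homotopic outside $Y$. It then attaches an
angle to each component of $X\sm Y$, and analyzes sequences of components
to obtain continuity. We need none of these three steps. We invert $p$ to a
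monotone circle map $q$ and set
\[
M(\imp_X(\be))=m(\imp_Y(q(\be))).
\]
Once this formula is known to be consistent, continuity is automatic.
Consistency follows from a separation lemma. The same lemma also proves the
one fact about monotone maps and impressions that \cite{bot16} quotes from
\cite{bco11}.

\section{Proof of Theorem A}

\subsection{Basic definitions}

Let $X$ be a non-degenerate unshielded continuum. For $I\subset\uc$ write
$\imp_X(I)=\bigcup_{\al\in I}\imp_X(\al)$. We need three elementary facts.
\begin{enumerate}
\item[(I1)] The impressions cover $X$, because $X=\partial U_X$.
\item[(I2)] The set $\{(\al,x):x\in\imp_X(\al)\}$ is compact, being the
part of the closure of the graph of $\psi_X$ that lies over $\uc$.
\item[(I3)] If $I$ is a point or a closed arc, then $\imp_X(I)$ is a
continuum. Indeed, it is the decreasing intersection of the continua
$\ol{\psi_X(N_\varepsilon)}$, where $N_\varepsilon$ is the
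$\varepsilon$-neighborhood of $I$ in $\iD$.
\end{enumerate}
Recall also that a function between compact metric spaces is continuous if
its graph is compact.

\begin{defn}[Cuts]
A \emph{cut} of $X$ is a relatively closed set $C\subset U_X$ such that
$U_X\sm C$ has exactly two components. These are the \emph{sides} of $C$.
\end{defn}

We will meet two kinds of cuts: the union of two external rays with
$\infty$, and the $\psi_X$-image of the part in $\iD$ of a small circle
centered on $\uc$. We also use two classical results; see
\cite[Section 1.1 and Proposition 2.2]{pom92}.

\begin{thmJ}
Let $A,B\subset\hC$ be compact sets with $A\cap B$ connected. If two points
are separated neither by $A$ nor by $B$, then they are not separated by
$A\cup B$.
\end{thmJ}

\begin{lemW}
For each $\al\in\uc$ there are radii $r_n\to0$ such that the diameters of
the cuts $\psi_X(\{z\in\iD:|z-e^{2\pi i\al}|=r_n\})$ tend to zero.
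\end{lemW}

\subsection{Proof of Theorem A}

The first lemma contains all the plane topology that we need. Janiszewski's
Theorem is used in the same way in the usual proof of Carath\'eodory's
continuity theorem \cite[Chapter 2]{pom92}.

\begin{lem}\label{l:sep}
Let $C$ be a cut of $X$, and let $K\subset X$ be a continuum containing
$\ol C\cap X$. Then every connected set $E\subset\hC$ that meets the
closures of both sides of $C$ meets $K\cup C$.
\end{lem}

\begin{proof}
Suppose that $E$ misses the compact set $K\cup C$. The component of
$\hC\sm(K\cup C)$ containing $E$ is open, so it contains points $z_1,z_2$
on different sides of $C$. These points are separated neither by $K\cup C$
nor by $X$, and $(K\cup C)\cap X=K$ is connected. By Janiszewski's Theorem,
$X\cup C$ does not separate them. This is absurd, since they lie on
different sides of $C$.
\end{proof}

The next lemma is due to Blokh, Curry and Oversteegen \cite{bco11}. We
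include a proof.

\begin{lem}\label{l:loop}
Let $m$ be a monotone map of a non-degenerate unshielded continuum $Y$ onto
a locally connected continuum $L$. Then $m(\imp_Y(\al))$ is a single point
$\ga(\al)$ for every $\al$, and $\ga:\uc\to L$ is continuous.
\end{lem}

\begin{proof}
Fix $\al$, and let $C_n$ be the cuts of $Y$ given by Wolff's Lemma. One
side of $C_n$ contains $\infty$, and the closure of the other contains
$\imp_Y(\al)$. Passing to a subsequence, we may assume that the $C_n$
converge to a point $y_0\in Y$. Let $F$ be the fiber of $m$ through $y_0$.

Suppose that $y\in\imp_Y(\al)\sm F$. Join $y$ to $\infty$ by a path $E$
missing $F$: take a short segment to a point of $U_Y$, and continue inside
$U_Y$. As $L$ is locally connected, $m(y_0)$ has a closed connected
neighborhood disjoint from the compact set $m(E\cap Y)$. Its preimage $K$
is a continuum which misses $E$ and is a neighborhood of $y_0$ in $Y$. For
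large $n$ we have $\ol{C_n}\cap Y\subset K$ and $C_n\cap E=\emptyset$,
contrary to Lemma~\ref{l:sep}. Hence $\imp_Y(\al)\subset F$.

By (I2) the graph of $\ga$ is compact, so $\ga$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem C]
We first invert $p$. Open the two circles at some $\al_0\in\Ac$ and at
$p(\al_0)$. Then $p$ becomes a strictly increasing function from a dense
subset of $[0,1]$ to $[0,1]$, fixing $0$ and $1$. The function
$q(\be)=\sup\{\al:p(\al)\le\be\}$ is non-decreasing, and $q(p(\al))=\al$.
Its range is dense, so it has no jumps. We obtain a monotone map
$q:\uc\to\uc$ which takes $[p(\al),p(\al')]$ onto $[\al,\al']$ for all
distinct $\al,\al'\in\Ac$.

With $\ga$ as in Lemma~\ref{l:loop}, put
\[
Z_\ta=\imp_X(q^{-1}(\ta)),\qquad
F_\ta=m^{-1}(\ga(\ta))\supset\imp_Y(\ta).
\]
By (I1) and (I3), the sets $Z_\ta$ are continua which cover $X$. They have
two further properties.

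\smallskip
\noindent(a) \emph{$Z_\ta$ meets $F_\ta$.}

Take $\al_n\in\Ac$ tending to $\ta$ and $y_n\in\pr_X(p(\al_n))$. We may
assume that $y_n\to y$ and $p(\al_n)\to\be$, so that $q(\be)=\ta$. By
\eqref{e:star} and (I2), $y\in\imp_X(\be)\cap\imp_Y(\ta)\subset
Z_\ta\cap F_\ta$.

\smallskip
\noindent(b) \emph{If $\ta\ne\ta'$, then every continuum $E\subset X$ that
meets both $Z_\ta$ and $Z_{\ta'}$ meets $F_\ta$.}

Choose $\al,\al'\in\Ac$ with $\ta\in(\al,\al')$ and $\ta'\in(\al',\al)$.
Then $q^{-1}(\ta)\subset(p(\al),p(\al'))$ and
$q^{-1}(\ta')\subset(p(\al'),p(\al))$. Hence $Z_\ta$ and $Z_{\ta'}$ lie in
the closures of different sides of the cut
\[
C=R_X(p(\al))\cup\{\infty\}\cup R_X(p(\al')).
\]
By \eqref{e:star}, the continuum $K=m^{-1}(\ga([\al,\al']))$ contains
$\ol C\cap X$. Since $E$ misses $C$, Lemma~\ref{l:sep} shows that $E$ meets
$K$. Thus the compact set $m(E\cap Y)$ meets $\ga([\al,\al'])$. Letting
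$\al,\al'\to\ta$ gives $\ga(\ta)\in m(E\cap Y)$, which proves (b).

\smallskip
Now define $M(x)=\ga(\ta)$ for $x\in Z_\ta$.

\emph{$M$ is well defined.} If $x\in Z_\ta\cap Z_{\ta'}$ with
$\ta\ne\ta'$, then (b) with $E=\{x\}$ gives $x\in F_\ta$. By symmetry
$x\in F_{\ta'}$, and so $\ga(\ta)=\ga(\ta')$.

\emph{$M$ is continuous.} Its graph
$\{(x,\ga(q(\be))):\be\in\uc,\ x\in\imp_X(\be)\}$ is compact by (I2).

\emph{$M$ extends $m$.} Let $y\in Y\cap Z_\ta$, and choose $\ta'$ with
$y\in\imp_Y(\ta')$. The continuum $F_{\ta'}$ meets $Z_\ta$ at $y$, and it
meets $Z_{\ta'}$ by (a). So it meets $F_\ta$, by (b) if $\ta\ne\ta'$ and
trivially otherwise. Hence $m(y)=\ga(\ta')=\ga(\ta)=M(y)$.

\emph{$M$ is monotone.} The fiber $M^{-1}(t)$ is the union of the continuum
$m^{-1}(t)$ and the continua $Z_\ta$ with $\ga(\ta)=t$. By (a), each of the
latter meets $m^{-1}(t)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
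Condition (1) of Definition~\ref{d:strat} implies \eqref{e:star}, because
$\pr_X(p(\al))=\{y_\al\}=\pr_Y(\al)\subset\imp_Y(\al)$. By Theorem~C, the
finest map of $Y$ extends to a monotone map of $X$ onto the same
non-degenerate locally connected continuum. Hence the finest model of $X$
is non-degenerate.
\end{proof}

\section{Applications}

\subsection{Preliminaries from complex dynamics}

Let $P$ be a polynomial of degree $d\ge2$ whose Julia set $X=J(P)$ is
connected. Then $X$ is unshielded, $P^{-1}(U_X)=U_X$, and
$P(\psi_X(z))=\psi_X(cz^d)$ with $|c|=1$ \cite[Section 9]{mil06}. By a
\emph{tail} of $R_X(\be)$ we mean a set
$\{\psi_X(re^{2\pi i\be}):1<r<r_0\}$. It follows that an arc which $P^n$
maps homeomorphically onto a tail of a ray is itself a tail of a ray.

\begin{defn}[Polynomial-like maps \cite{dh85}]
A \emph{polynomial-like map} is a proper holomorphic map $f:V'\to V$ of
degree at least two, where $V'\Subset V$ are open topological disks. Its
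\emph{filled Julia set} $K^*$ consists of the points whose orbits stay in
$V'$. Its \emph{Julia set} is $J^*=\partial K^*$.
\end{defn}

(Degree one would make $J^*$ a point, which the hypothesis of Theorem~B
excludes.) Let $f=P^n:V'\to V$ be polynomial-like, with connected Julia set
$Y=J^*\subset X$. Then $U_Y=\hC\sm K^*$, and $K^*$ contains all critical
points of $f$. We need three standard facts.

\begin{enumerate}
\item[(D1)] \emph{Some external ray of $X$ lands on a point of $Y$.}
Indeed, by the Straightening Theorem \cite{dh85}, $f$ is topologically
conjugate near $K^*$ to a polynomial of the same degree near its filled
Julia set. So $Y$ contains a repelling periodic point of $P$. By Douady's
theorem \cite[Theorem 18.11]{mil06}, every such point is the landing point
of a ray of $X$.

\item[(D2)] \emph{If an arc in $U_Y$ lands on a point of $Y$, then its
$\psi_Y$-preimage lands on a point of $\uc$}
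\cite[Proposition 2.14]{pom92}.

\item[(D3)] \emph{The map $g=\psi_Y^{-1}\circ f\circ\psi_Y$ extends across
$\uc$ as a local homeomorphism preserving $\uc$ and each of its sides. For
every open arc $I\subset\uc$ there is $j$ with $g^j(I)=\uc$.} This is the
\emph{external map} of \cite[Chapter I]{dh85}. To recall the reason,
Schwarz reflection extends $g$ to a covering $W'\to W$ between annuli
$W'\Subset W$ containing $\uc$. By the Schwarz lemma, $g$ uniformly expands
the hyperbolic metric of $W$ along $\uc$.
\end{enumerate}

\subsection{Main applications in the connected case}

As in \cite{bot16}, we produce a dense set of angles by pulling back one
ray. Viewing the rays of $X$ in the coordinate $\psi_Y^{-1}$, where $g$
acts, is a device of Levin and Przytycki \cite{lp96}. Much finer ray
correspondences are proved under additional assumptions by Petersen and
Zakeri \cite{pz19} and by Levin \cite{lev20}, and they include monotone
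circle maps analogous to $q$. We do not use them.

\begin{lem}\label{l:pl}
The continua $Y=J^*$ and $X=J(P)$ satisfy the assumptions of Theorem~C.
\end{lem}

\begin{proof}
Since $U_X\subset U_Y$, the arcs $\widehat R(\be)=\psi_Y^{-1}(R_X(\be))$
are defined, and they are pairwise disjoint. Let $\Ac$ be the set of points
of $\uc$ on which at least one of them lands. For $\al\in\Ac$, choose
$p(\al)$ so that $\widehat R(p(\al))$ lands on $\al$. Then $p$ is
injective, and \eqref{e:star} holds by the definition of $\imp_Y(\al)$.

Three disjoint arcs in $\iD$ which run from $\infty$ to distinct points of
$\uc$ have the same circular order at both ends. At $\infty$ the arcs
$\widehat R(\be)$ are ordered as their arguments $\be$, because
$\psi_Y^{-1}\circ\psi_X$ is conformal and fixes $\infty$. Hence $p$
preserves circular order.

It remains to show that $\Ac$ is dense. It is non-empty by (D1) and (D2).
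Suppose that $g(\al')=\al\in\Ac$. The local inverse of $g$ sending $\al$ to
$\al'$ takes a tail of $\widehat R(p(\al))$ to an arc $T\subset\iD$ landing
on $\al'$. Now $P^n$ maps $\psi_Y(T)$ homeomorphically onto a tail of
$R_X(p(\al))$, so $\psi_Y(T)$ is a tail of a ray of $X$. Thus
$\al'\in\Ac$. By (D3), every open arc of $\uc$ contains an iterated
$g$-preimage of a point of $\Ac$, and therefore meets $\Ac$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{l:pl} and Theorem~C, the finest map of $J^*$ extends to a
monotone map of $J(P)$ onto the same non-degenerate locally connected
continuum. Hence the finest model of $J(P)$ is non-degenerate.
\end{proof}

In \cite{bot16} a variant for disconnected Julia sets is deduced from
Theorem~B and the results of \cite{bco13}. That deduction is unaffected by
the change of proof, and we do not repeat it.

\end{document}
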